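\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[The holonomy of planar webs]{The holonomy of planar webs and the determination of the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A60; 53C29; 58A15}
\keywords{Web geometry, abelian relations, connections, holonomy}

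\begin{abstract}
We determine the holonomy group of H\'enaut's connection for every holomorphic or smooth planar $d$-web. If the rank $r$ falls short of Bol's bound by $c>0$, this group is $G\ltimes\Hom(\K^c,\K^r)$, where $G$ is general linear, special linear or symplectic. The three series occur, and every integer allowed by Bol's bound is a rank. The rank is the multiplicity of an eigenvalue of one square matrix: the transport around a general loop or, in the holomorphic case, an explicit combination of derivatives of the curvature with indeterminate coefficients. This corrects and strengthens Ripoll's theorem of determination of the rank. Indeed we prove that, for $d\geq4$, no single differential equation in the slopes characterizes the webs of positive rank.
\end{abstract}
\maketitle

\section{Introduction}

A planar $d$-web is the family of integral curves of a differential equation $F(x,y,y')=0$ of degree $d$ in $y'$, taken where the $d$ slopes are distinct. Locally its leaves are the level sets of functions $u_1,\dots,u_d$, and an abelian relation is an identity
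$$\sum_{i=1}^d g_i'(u_i)\,du_i=0 .$$
The number $r$ of independent relations is the rank of the web. It is at most $\pi_d=\frac12(d-1)(d-2)$, and one would like to find it without solving the functional equation.

For $d=3$ the Blaschke curvature gives the answer \cite{BB}. Pantazi \cite{Pa} characterized the maximal rank for every $d$. H\'enaut \cite{H} built a bundle $E$ of rank $\pi_d$ with a connection $\nabla$ whose horizontal sections are the abelian relations; see also \cite{P} and \cite[\S6.3]{PP1}. In a suitable basis its curvature $K$ has a single non zero row $k$. The trace of $K$ is the sum of the Blaschke curvatures of the extracted $3$-webs. This formula goes back to Mih\u aileanu \cite{Mi}, was given for the connection by Ripoll \cite{R1,R2}, and is proved in full by Dufour \cite{D}. Goldberg and Lychagin \cite{GL} characterized each rank for $d=4$, and Dufour and Lehmann \cite{DL} compute the rank by successive prolongations.

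The closest work is Ripoll's theorem of determination of the rank (\cite{R1} and \cite[Theorem 7.1]{R2}). It asserts that $r$ is the corank of the square matrix $(k_{m\ell})$ whose rows are the covariant derivatives of $k$ of order at most $d-3$.

These works look for the vectors killed by the curvature and its derivatives. Our aim is to find the whole Lie algebra which these derivatives span, that is, the holonomy of $\nabla$, and to deduce a square matrix which gives the rank of every web. We also treat smooth real webs, whose rank cannot be read from the derivatives at a point.

After recalling the connection, we show that every proper parallel subbundle of $E$ is spanned by abelian relations (proposition \ref{irr}). With the classification of irreducible Lie algebras containing an element of rank one, this gives the holonomy group (theorem \ref{hol}). If $c=\pi_d-r$ is positive, it is
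$$G\ltimes\Hom(\K^c,\K^r),\qquad G=GL_c,\ SL_c\ \text{ or }\ Sp_c ,$$
where $\K=\C$ or $\R$ and $G$ is taken connected. The first case occurs exactly when $\tr K\not\equiv0$. The list cannot be shortened (theorem \ref{real}). The group $GL_c$ occurs for every $d$ and every $r<\pi_d$, the group $SL_c$ for every $d\ge4$ and $r\leq\pi_{d-1}$, and $Sp_c$ occurs for every even $c$. We do not determine all the pairs $(d,r)$ for which the last two types occur.

We then prove the theorem of determination of the rank (theorem \ref{rk}). The transport around one general loop fixes the abelian relations and nothing else. For holomorphic webs, the characteristic polynomial of one explicit matrix, which depends on auxiliary parameters, gives both $r$ and $G$.

The parameters cannot be removed. For $d\geq4$, a differential polynomial in the slopes which vanishes on all webs of positive rank also vanishes on some web of rank zero (theorem \ref{no}). So Ripoll's statement is incorrect for every $d\geq4$, and no other square matrix of differential polynomials can replace his. We end with an explicit example.

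\section{Objects and tools}

Let $U$ be a connected and simply connected surface with a non singular $d$-web $\W$, where $d\geq3$. Either all data are holomorphic and $\K=\C$, or they are real and $C^\infty$ and $\K=\R$. Locally $\W=\W(u_1,\dots,u_d)$, where the $du_i$ are pairwise independent. The vector field $X_i=\dy u_i\,\dx-\dx u_i\,\dy$ is tangent to the $i$-th foliation.

\begin{defn}
An \emph{abelian relation} is a $d$-tuple of closed $1$-forms on $U$ with sum zero, the $i$-th of which vanishes on the leaves of the $i$-th foliation. They form a space $\A$ whose dimension $r$ is the \emph{rank}. We put $c=\pi_d-r$.
\end{defn}

For a point $z$ and a family of numbers $w=(w_{i,j})$, with $1\le i\le d$ and $1\le j\le h$, put
$$\sigma_w=\sum_{i,j}\frac{w_{i,j}}{j!}\,\bigl(u_i-u_i(z)\bigr)^j,\qquad \Lambda_\alpha(w)=\partial^\alpha\sigma_w(z).$$
Thus $w_{i,j}$ stands for $g_i^{(j)}(u_i(z))$. Let $R_h$ be defined by the equations $\Lambda_\alpha(w)=0$ for $1\leq|\alpha|\leq h$. The powers $du_i^h$ span a space of dimension $\min(d,h+1)$. Hence, for $h\leq d-1$, the projection $R_h\to R_{h-1}$ is onto, and its kernel
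$$S_h=\Bigl\{(b_i):\ \sum_i b_i\,du_i^h=0\Bigr\}$$
has rank $d-1-h$. So $E=R_{d-2}$ is a vector bundle of rank $\pi_d$, and each $f\in E$ has a unique lift $\hat f\in R_{d-1}$.

If $w$ depends on the point and $a\in\{x,y\}$, put $(\delta_aw)_{i,j}=\partial_aw_{i,j}-w_{i,j+1}\partial_au_i$. The operators $\delta_x$ and $\delta_y$ commute, and the chain rule gives
\begin{equation}\label{chain}
\Lambda_\alpha(\delta_aw)=\partial_a\bigl(\Lambda_\alpha(w)\bigr)-\Lambda_{\alpha+a}(w),
\end{equation}
where $\partial^{\alpha+a}=\partial_a\partial^\alpha$. Therefore $\nabla_af=\delta_a\hat f$ defines a connection on $E$. It does not depend on the coordinates or on the choice of the $u_i$, and $f\mapsto(w_{i,1}du_i)_i$ identifies its horizontal sections with $\A$. This is H\'enaut's connection, written with first integrals. The unknowns of \cite{H,R2} are obtained from the $w_{i,1}$ by an invertible linear substitution. We write $K=[\nabla_x,\nabla_y]$.

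We regard the $w_{i,j}$, for $j\leq d-1$, as sections of $E^*$ by means of the lift. Then
\begin{equation}\label{dual}
\nabla w_{i,j}=w_{i,j+1}\,du_i\qquad(j\leq d-2).
\end{equation}

Fix a point $z_0$ and let $E_0$ be the fibre there. The transports along loops at $z_0$ form a connected Lie subgroup $\Hol$ of $GL(E_0)$, with Lie algebra $\h$. Its invariant subspaces are the fibres of the parallel subbundles, and its fixed vectors form the subspace $\A\subset E_0$. We write $\h_z$ for the holonomy algebra at another point $z$. We shall use two classical theorems.

\begin{theo}[Ambrose--Singer, Nijenhuis; {\cite[Ch.~II, \S\S8 and 10]{KN}}]\label{AS}
The algebra $\h$ is spanned over $\K$ by the values of $K$ at all points, transported to $z_0$ along all paths. In the holomorphic case it is also spanned by the values at $z_0$ of $K$ and of its iterated covariant derivatives.
\end{theo}

In particular a holomorphic web and all its germs have the same rank and isomorphic holonomy groups.

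\begin{theo}[Cartan; Guillemin--Quillen--Sternberg \cite{GQS}]\label{GQS}
A complex Lie subalgebra of $\mathfrak{gl}(V)$ which is irreducible and contains an element of rank one is $\mathfrak{gl}(V)$, $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\C\oplus\mathfrak{sp}(V)$, the last two for some symplectic form on $V$.
\end{theo}

\section{Study of the curvature}

\subsection{A closed formula}
H\'enaut showed that $K$ takes its values in a line bundle. We need the following explicit form of this fact. At a point $z$, we freeze the coefficients of the $X_i$ and put $\Pi=X_1\cdots X_d$. Let $e$ be the section of $S_{d-2}\subset E$ with components
$$e_i=1\Big/\prod_{j\neq i}du_i(X_j).$$
It lies in $S_{d-2}$ by Lagrange's interpolation formula.

\begin{lem}\label{curv}
We have $K=e\otimes k$, where $k(f)=\Pi\,\sigma_{\hat f}(z)$.
\end{lem}

\begin{proof}
Let $w=\hat f$, extended by $w_{i,d}=0$. The Taylor series of $\sigma_w$ at $z$ begins with a form $T$ of degree $d$. By \eqref{chain}, that of $\sigma_{\delta_aw}$ begins with $-\partial_aT$. So the lift of $\nabla_af$ is obtained by adding to the entries $(\delta_aw)_{i,d-1}$ the numbers $b_i^a$ defined by
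$$\sum_i b_i^a\,\frac{du_i^{d-1}}{(d-1)!}=\partial_aT .$$
Since $\delta_x$ and $\delta_y$ commute, the only non zero entries of $Kf$ are
$$(Kf)_{i,d-2}=b_i^x\,\dy u_i-b_i^y\,\dx u_i .$$
This number is the coefficient of $du_i^{d-1}/(d-1)!$ in $X_iT$. Applying $\prod_{j\ne i}X_j$, which kills the other powers $du_j^{d-1}$, we get $(Kf)_{i,d-2}=e_i\,\Pi T$.
\end{proof}

\subsection{Parallel subbundles}

\begin{lem}\label{gen}
The sections $\nabla_x^p\nabla_y^q\,e$ with $p+q\leq d-3$ form a basis of $E$ at every point. The forms $w_{d,1},\dots,w_{d,d-2}$ are independent on $E$.
\end{lem}

\begin{proof}
Filter $E$ by the subbundles $E^h=\{w_{i,j}=0\text{ for }j<h\}$, so that $E^h/E^{h+1}=S_h$. For $h\ge2$, the operator $\nabla_a$ maps $E^h$ to $E^{h-1}$ and induces $(b_i)\mapsto-(b_i\,\partial_au_i)$ from $S_h$ to $S_{h-1}$. So if $\phi$ is a binary form of degree $l\leq d-3$, the section $\phi(\nabla_x,\nabla_y)e$ lies in $E^{d-2-l}$ and has leading term
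$$(-1)^l\bigl(e_i\,\phi(\dx u_i,\dy u_i)\bigr)_i .$$
A non zero $\phi$ cannot vanish in $d$ directions, and $S_{d-2-l}$ has rank $l+1$. These leading terms therefore fill $S_{d-2-l}$. Their last component is not always zero, which gives the second assertion.
\end{proof}

\begin{prop}\label{irr}
Every parallel subbundle $E'\neq E$ is spanned by abelian relations. In the real case the same holds in $E\otimes\C$, with complex valued relations.
\end{prop}

\begin{proof}
The curvature preserves $E'$. If $k$ is non zero on $E'$ at some point, then $e$ is a section of $E'$ near that point, and $E'=E$ by lemma \ref{gen}. So $k$ vanishes on $E'$. Then $E'$ is flat, and $U$ is simply connected.
\end{proof}

\section{The holonomy group}

\subsection{Classification}
Put $V=E_0/\A$. We also write $V$ for the corresponding quotient bundle of $E$, and $\bar e$ for the image of $e$ in it. The form $k$ vanishes on abelian relations, so it is a section of $V^*$.

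\begin{theo}[Holonomy]\label{hol}
Let $c\geq1$. The group $\Hol$ consists of all the automorphisms of $E_0$ which are the identity on $\A$ and induce on $V$ an element of a group $G$. Thus $\Hol\simeq G\ltimes\Hom(V,\A)$. Moreover:
\begin{enumerate}[\upshape i)]
\item if $\tr K\not\equiv0$, then $G$ is the identity component of $GL(V)$;
\item if $\tr K\equiv0$, then $c\geq2$, and $G$ is $SL(V)$ or the group $Sp(V)$ of a symplectic form.
\end{enumerate}
\end{theo}

\begin{proof}
The algebra $\h$ kills $\A$. Let $\g$ be its image in $\mathfrak{gl}(V)$. By proposition \ref{irr} it is absolutely irreducible. By theorem \ref{AS} and lemma \ref{curv} it is spanned by elements of rank at most one. As $c\geq1$, the open set where $k\neq0$ is not empty, and by lemma \ref{gen} the section $\bar e$ is not identically zero on it. Hence $\g$ contains an element of rank one, and theorem \ref{GQS} applies to $\g$, or to its complexification in the real case.

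Suppose that $c\geq4$ and that $\lambda+Y$ has rank at most one, with $Y\in\mathfrak{sp}(V)$. Then $-\lambda$ is an eigenvalue of $Y$ of multiplicity at least $c-1$. The spectrum of $Y$ is symmetric, so $\lambda=0$. This excludes $\C\oplus\mathfrak{sp}(V)$, except for $c=2$, where it is $\mathfrak{gl}(V)$. In the real case an invariant symplectic form is unique up to a factor, so it can be taken real. Thus $\g$ is $\mathfrak{gl}(V)$, $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$. It is $\mathfrak{gl}(V)$ exactly when one of its generators has non zero trace, and this is always so when $c=1$.

The kernel of $\h\to\g$ is a $\g$-submodule of $\Hom(V,\A)$. By absolute irreducibility it is $\Hom(V,\mathcal B)$ for a subspace $\mathcal B\subset\A$. Then $\h$ acts on $E_0/\mathcal B$ through $\g$, and $\A/\mathcal B$ has an invariant complement. If $\g$ is semisimple this is Weyl's theorem. If $\g=\mathfrak{gl}(V)$, take the eigenspace of the central element $\mathrm{id}_V$ for the eigenvalue $1$. The inverse image of this complement in $E_0$ is invariant and is not contained in $\A$. By proposition \ref{irr} it is $E_0$, so $\mathcal B=\A$. This determines $\h$, hence the connected group $\Hol$.
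\end{proof}

With the trace formula, we get for every $d$ a statement proved for $4$-webs in \cite[Proposition 7.2]{R2}.

\begin{cor}
If the Blaschke curvatures of the extracted $3$-webs have sum zero, the rank is not $\pi_d-1$.
\end{cor}

\begin{rem}\label{symp}
If $G$ is symplectic, $V$ carries a parallel symplectic form $\omega$. An element $v\otimes\phi$ of $\mathfrak{sp}(V)$ with $v\neq0$ has $\phi$ proportional to $\omega(v,\cdot)$. By lemma \ref{gen}, the derivatives of $\omega(\bar e,\cdot)$ of order at most $d-3$ span $V^*$.
\end{rem}

\subsection{Adding a foliation}
In the rest of this section webs are holomorphic. Fix $\W'=\W(u_1,\dots,u_{d-1})$ on a ball. Let $\Omega$ be a non empty open set of $\mu$-jets of functions $u=u_d$ transverse to $\W'$, with $\mu\geq1$, and let $\Psi$ be holomorphic on $\Omega$. The symbol of $\Psi$ at a jet is the binary form
$$\Sigma(\xi)=\sum_{|\alpha|=\mu}\frac{\partial\Psi}{\partial(\partial^\alpha u)}\,\xi^\alpha .$$
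We regard $\Pi$ as the binary form $\prod_i\xi(X_i)$.

\begin{lem}\label{add}
Suppose that $\Psi\equiv0$, or that $\Psi$ has a zero at which $\Sigma$ is non zero and does not divide $\Pi$. Then there is a germ $u$, with jets in $\Omega$ and satisfying $\Psi=0$, such that $\W=\W(u_1,\dots,u_{d-1},u)$ has the same rank as $\W'$. Moreover $u$ can be chosen so that $G$ is not symplectic if $c>d-2$.
\end{lem}

\begin{proof}
In the second case, shrink $\Omega$ so that the conditions on $\Sigma$ hold everywhere. The Cauchy--Kovalevskaya theorem provides germs of solutions. Among all of them, at all points, choose one for which $\dim\h$ is maximal. We claim that
\begin{equation}\label{claim}
e\otimes w_{d,1}\in\h_z
\end{equation}
at its base point $z$. The germs of $u$ at nearby points are maximal too, so \eqref{claim} will also hold there.

Choose $N>\max(d,\mu)$ so that $\h_z$ is spanned by the derivatives of $K$ of order less than $N-d$. There is a homogeneous polynomial $\phi$ of degree $N$, centred at $z$, with $\Sigma(\partial)\phi=0$ and $\Pi\phi\neq0$. This is clear if $\Psi\equiv0$. Otherwise its failure would mean, by duality, that $\Sigma$ divides $\Pi Q$ for every form $Q$ of degree $N-d$, hence divides $\Pi$.

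The function $u+\phi$ satisfies $\Psi=0$ up to terms vanishing to order $N-\mu+1$ at $z$. Solving the Cauchy problem with the data of $u+\phi$ on a non characteristic line gives a solution $\tilde u$ with the same $N$-jet as $u+\phi$. If $\Psi\equiv0$, take $\tilde u=u+\phi$.

Choose a basis of $E$ depending holomorphically on the $(d-2)$-jet of $u$. The matrix of $\nabla$ then depends only on the $(d-1)$-jet. By lemma \ref{curv}, the derivatives of $u$ of order $d$ enter $k$ only through the term $(\Pi u)\,w_{d,1}$. Hence, at $z$,
$$\nabla_{a_1}\cdots\nabla_{a_l}K=(\partial_{a_1}\cdots\partial_{a_l}\Pi u)\;e\otimes w_{d,1}+\text{terms of order less than $d+l$ in $u$}.$$
So replacing $u$ by $\tilde u$ does not change the derivatives of $K$ at $z$ of order less than $N-d$. The new holonomy algebra contains $\h_z$, and equals it by maximality. Some derivative of order $N-d$ changes by a non zero multiple of $e\otimes w_{d,1}$. This proves \eqref{claim}.

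Since $\h_z$ kills the abelian relations, \eqref{claim} shows that their last component is zero. So $\W$ and $\W'$ have the same rank. If $G$ is symplectic, \eqref{claim} and remark \ref{symp} show that $w_{d,1}$ is proportional to $\omega(\bar e,\cdot)$ near a general point, and that its derivatives of order at most $d-3$ span $V^*$. By \eqref{dual} they lie in the span of $w_{d,1},\dots,w_{d,d-2}$. Hence $c\leq d-2$.
\end{proof}

\begin{lem}\label{trace}
The function $\tr K$ depends only on the $3$-jet of $u$. It is affine in the third derivatives, with non zero symbol. If $d\geq4$, this symbol does not divide $\Pi$ for a suitable $1$-jet of $u$.
\end{lem}

\begin{proof}
We have $\tr K=k(e)$, and $\hat e$ depends only on $2$-jets. The cubic Taylor term $u^{(3)}$ of $u$ enters $k(e)$ only through $e_d\,\Pi\bigl(du^{d-3}u^{(3)}\bigr)/(d-3)!$, and higher terms do not enter. As $du(X_d)=0$, the symbol is
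$$\Sigma(\xi)=\xi(X_d)\sum_{i<j<d}\frac{\xi(X_i)\,\xi(X_j)}{du(X_i)\,du(X_j)} .$$
Choose coordinates in which the slopes $p_i$ of $\W'$ are finite, and take $du=dy-p\,dx$. Put $q_i=1/(p_i-p)$ and $\xi=(1+pt)\,dx-t\,dy$. Up to non zero constants,
$$\Sigma=\sum_{i<j<d}(q_i-t)(q_j-t),\qquad \Pi=\prod_{i<d}(q_i-t).$$
In particular $\Sigma\neq0$. When $p\to p_1$, the number $q_1$ tends to infinity and the other $q_i$ stay bounded. One root of $\Sigma$ is then equivalent to $2q_1/(d-1)$, and for $d\geq4$ it is none of the $q_i$.
\end{proof}

\subsection{Algebraic webs with a monomial foliation}
Webs of this shape give examples of maximal rank in \cite{MPP,PP2}. We use them just below the maximal rank. The description by two polynomials parallels that of hypergeometric groups in \cite{BH}.

Let $n=d-1$ and $1\leq j\leq n-1$. Consider the reduced plane curve
$$\Gamma(\xi)=\xi_0^n-\xi_1^j\xi_2^{n-j}=0$$
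and its algebraic $n$-web in the dual plane, whose homogeneous coordinates are $\ell_0,\ell_1,\ell_2$. Near a general point, add the foliation given by
$$u=m_0\log\ell_0+m_1\log\ell_1+m_2\log\ell_2 .$$
Here the $m_i$ are non zero, their sum is zero, and $m$ is not proportional to $(n,-j,j-n)$. Put
$$A_0=\prod_{l=1}^{n-1}\Bigl(s-\frac l{m_0}\Bigr),\qquad B_0=\prod_{l=1}^{j-1}\Bigl(s-\frac l{m_1}\Bigr)\prod_{l=0}^{n-j-1}\Bigl(s-\frac l{m_2}\Bigr).$$
Write $A_0=AC$ and $B_0=BC$ with $A,B$ monic and coprime, and assume $\deg A\geq1$.

\begin{lem}\label{mono}
This $d$-web has $c=\deg A$. The group $G$ is $GL(V)$ if and only if the sums of the roots of $A$ and of $B$ differ. It is symplectic if $A$ and $B$ are even functions of $s-s_0$ for some $s_0$. It is not symplectic unless the roots of $A$ and those of $B$ are symmetric about a common point.
\end{lem}

\begin{proof}
The operator $P=\Gamma(\partial/\partial\ell)$ kills the first integrals of the algebraic web. Indeed, let $\xi(t)$ parametrize a branch and let $t(\ell)$ be the root of $\ell\cdot\xi(t)=0$. Then
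$$\frac{\partial}{\partial\ell_i}\,g(t(\ell))=-\frac1{2\pi\sqrt{-1}}\oint\frac{g'(t)\,\xi_i(t)}{\ell\cdot\xi(t)}\,dt ,$$
so $Pg(t(\ell))$ is a multiple of $\oint g'\,\Gamma(\xi)(\ell\cdot\xi)^{-n}dt=0$.

On functions of $u$, the operator $\ell_i^{\,l}\,\partial^l/\partial\ell_i^{\,l}$ acts as $m_is(m_is-1)\cdots(m_is-l+1)$, with $s=d/du$. Hence, up to a non zero factor,
$$Pg(u)=(CA_\tau)(d/du)\,g',\qquad A_\tau=(1-\tau)A+\tau B,$$
where $\tau$ is a non constant homographic function of $\ell_0^n\ell_1^{-j}\ell_2^{j-n}$. So $(u,\tau)$ are local coordinates. The coefficient of $g^{(n)}$ is non zero, so $u$ is transverse to the algebraic web.

For a polynomial $Q=\sum Q_ls^l$ of degree at most $n-1$, let $\langle Q\rangle=\sum Q_lw_{d,l+1}\in E^*$. The $n$-jet of $\sigma_{\hat f}$ is zero, so applying $P$ gives $\langle CA_\tau\rangle=0$. By \eqref{dual} and lemma \ref{gen}, the forms $\langle Cs^l\rangle$ with $0\le l<\deg A$ are a basis of a parallel subbundle of $E^*$. In this basis the connection is $d+M_\tau\,du$, where $M_\tau$ is multiplication by $s$ modulo $A_\tau$. Note that $M_\tau$ is affine in $\tau$.

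By proposition \ref{irr}, the annihilator of this subbundle is spanned by abelian relations. Conversely, if $g'(u)du$ is the last component of an abelian relation, then $(CA_\tau)(d/du)g'=0$ for all $\tau$, so $C(d/du)g'=0$. The subbundle is therefore $V^*$, and $c=\deg A$. Its curvature is $\partial_\tau M_\tau\,d\tau\wedge du$, and $\tr\partial_\tau M_\tau$ is the difference of the two sums of roots.

Sections of $\Lambda^2V^*$ are skew polynomials in $s,s'$ of degree less than $c$ in each variable. If $A$ and $B$ are even in $s-s_0$, then
$$\omega=\exp(-2s_0u)\,\frac{A(s)B(s')-A(s')B(s)}{s+s'-2s_0}$$
is such a polynomial, and it is non zero. It does not depend on $\tau$, and $\partial_u\omega+(s+s')\omega$ lies in the ideal of $A_\tau(s)$ and $A_\tau(s')$. So $\omega$ is parallel, and $G$ is symplectic by theorem \ref{hol}.

Conversely, let $G$ be symplectic. The parallel form $\omega$ is unique up to a constant and does not depend on $\tau$. The form $\partial_u\omega$ is parallel too, so it equals $-2s_0\omega$ for some $s_0$. Then $M_\tau-s_0$ annihilates the non degenerate tensor $\omega$ for every $\tau$, so its spectrum is symmetric. Take $\tau=0$ and $\tau=1$.
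\end{proof}

\subsection{Realization}

\begin{theo}\label{real}
There are germs of holomorphic $d$-webs
\begin{enumerate}[\upshape i)]
\item of rank $r$ with $G=GL_c$, for all $d\geq3$ and $0\leq r<\pi_d$;
\item of rank $r$ with $G=SL_c$, for all $d\geq4$ and $0\leq r\leq\pi_{d-1}$;
\item with $G=Sp_c$ and $c=2\lfloor d/2\rfloor-2$, for all $d\geq4$.
\end{enumerate}
In particular every group of the three series occurs, and every integer from $0$ to $\pi_d$ is the rank of a $d$-web.
\end{theo}

\begin{proof}
i) Take $m=(1,1,-2)$ in lemma \ref{mono}. The roots of $A$ are $j,\dots,n-1$ and those of $B$ are at most $0$. So $G=GL_c$ with $c=n-j$, which gives the ranks $\pi_{d-1}\leq r<\pi_d$. If $r<\pi_{d-1}$, there is a $(d-1)$-web $\W'$ of rank $r$ by induction on $d$. Apply lemma \ref{add} with $\Psi\equiv0$ and with $\Omega$ the set of $3$-jets where $\tr K\neq0$. This set is not empty by lemma \ref{trace}.

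iii) Take $j=1$ and $m=(n,2-2n,n-2)$. The roots of $A_0$ are the $l/n$ with $1\leq l\leq n-1$, and those of $B_0$ are the $l/(n-2)$ with $0\leq l\leq n-2$. Both sets are symmetric about $\frac12$. They are disjoint if $n$ is odd, and meet only at $\frac12$ if $n$ is even. So $A$ and $B$ are even in $s-\frac12$, of degree $2\lfloor d/2\rfloor-2$.

ii) If $r<\pi_{d-1}$, take $\W'$ of rank $r$ and apply lemma \ref{add} to $\Psi=\tr K$, as lemma \ref{trace} allows. Here $c>d-2$, so $G=SL_c$.

Let $r=\pi_{d-1}$. For $d=4$ use iii), since $Sp_2=SL_2$. For $n\geq4$ take $j=2$ and $m=(-1,\theta,1-\theta)$, where
$$\tbinom n2\theta^2-\nu\theta-1=0,\qquad \nu=(n-1)(n-2).$$
This equation says that $A_0$ and $B_0$ have the same sum of roots. Its discriminant $\nu^2+2n(n-1)$ lies strictly between $(\nu+1)^2$ and $(\nu+2)^2$, so $\theta$ is irrational. The roots of $A_0$ are $-1,\dots,1-n$, and the only rational root of $B_0$ is $0$. So $C=1$, and the roots of $B$ are not symmetric about $-n/2$. Hence $G=SL_{d-2}$.

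Finally, the rank $\pi_d$ is attained by algebraic webs.
\end{proof}

\section{Determination of the rank}

\subsection{The main result}
For a holomorphic germ, let $\ol=\C\{x,y\}$, and let $y_1,y_2,\dots$ and $t_0,t_1,\dots$ be indeterminates. The covariant derivative along a curve $y=y(x)$ with indeterminate jet is
$$D=\nabla_x+y_1\nabla_y+\sum_{j\geq1}y_{j+1}\frac{\partial}{\partial y_j}.$$
In a basis where $\nabla=d+\gamma_xdx+\gamma_ydy$, it acts on endomorphisms through $\nabla_aK=\partial_aK+[\gamma_a,K]$. We put
$$\Theta_N=t_0K+t_1DK+\dots+t_ND^NK .$$
This is an explicit square matrix of order $\pi_d$, with entries in $\ol[y_1,\dots,y_N,t_0,\dots,t_N]$.

\begin{theo}[Determination of the rank]\label{rk}
Let $\W$ be a non singular planar $d$-web of rank $r$.
\begin{enumerate}[\upshape i)]
\item Let $\W$ be holomorphic or smooth. For every $H$ in a dense open subset of $\Hol$, we have $\ker(H-1)=\A$, and $r$ is the multiplicity of the eigenvalue $1$ of $H$. For a holomorphic web on a ball, the loops with this property are open and dense among the piecewise $C^1$ loops at $z_0$.
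\item Let $\W$ be a holomorphic germ and $N\geq\pi_d-1$. The solutions $f\in\ol^{\pi_d}$ of $\Theta_Nf=0$ form the module $\ol\otimes_\C\ker\nabla$. Moreover $r=\operatorname{corank}\Theta_N$ and
$$\det(\lambda-\Theta_N)=\lambda^r\chi(\lambda),\qquad\chi(0)\neq0 .$$
\item If moreover $N\geq\pi_d^2-1$ and $r<\pi_d$, then $G=GL(V)$ if and only if $\tr\Theta_N\neq0$, and $G$ is symplectic if and only if $\tr\Theta_N=\tr\Theta_N^3=0$.
\end{enumerate}
\end{theo}

We first need a form of the classical Wronskian argument. Let $\mathcal M$ be the field of fractions of $\ol$, and $L=\mathcal M(y_1,y_2,\dots)$.

\begin{lem}\label{cyc}
Let $v$ be a germ of section of a holomorphic bundle with connection. Suppose that $v$ and its iterated covariant derivatives span an $\mathcal M$-space $W_0$ of dimension $p$. Then $v,Dv,\dots,D^{p-1}v$ is a basis of $L\otimes W_0$.
\end{lem}

\begin{proof}
Let $W\subset L\otimes W_0$ be the span of all the $D^jv$, and let $q$ be its dimension. It is stable under $D$ and has the basis $v,\dots,D^{q-1}v$. This basis does not involve $y_j$ for $j\geq q$, so $W$ is stable under these $\partial/\partial y_j$. Now
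$$[\partial/\partial y_{j+1},D]=\partial/\partial y_j,\qquad[\partial/\partial y_1,D]=\nabla_y .$$
By descending induction $W$ is stable under every $\partial/\partial y_j$, then under $\nabla_y$, and then under $\nabla_x$. Hence $W=L\otimes W_0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{rk}]
If $c=0$ then $K=0$ and there is nothing to prove. Let $c\geq1$.

i) Each group $G$ of theorem \ref{hol} contains a diagonal matrix without the eigenvalue $1$. So $\Delta(H)=\det(H-1\,|\,V)$ is a non zero analytic function on the connected group $\Hol$, and the required $H$ are those with $\Delta(H)\neq0$. This is an open condition on loops. On a ball, let $\beta_1$ be a loop satisfying it and $\beta_0$ any loop. For a holomorphic web, the value of $\Delta$ on the loop $(1-t)\beta_0+t\beta_1$ is analytic in $t\in[0,1]$. It is therefore non zero for all but finitely many $t$.

ii) The derivatives of $\bar e$ span $V$ by lemma \ref{gen}. Those of $k$ are sections of $V^*$, and they span it. Indeed a vector which they all kill is killed by all the derivatives of $K=e\otimes k$, so it lies in $\A$ by theorem \ref{AS}. By lemma \ref{cyc}, the families $(D^i\bar e)_{i<c}$ and $(D^ik)_{i<c}$ are bases of $L\otimes V$ and $L\otimes V^*$. The endomorphism induced by $D^{c-1}K$ on $L\otimes V$ is
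$$\sum_{i=0}^{c-1}\binom{c-1}{i}\,D^i\bar e\otimes D^{c-1-i}k .$$
In these bases its matrix is antidiagonal with non zero antidiagonal entries, so it is invertible. Since $c-1\leq N$, the endomorphism induced by $\Theta_N$ on $V$ has non zero determinant. On the other hand $\Theta_N$ kills the subbundle $\ol\otimes_\C\ker\nabla$. All the assertions follow.

iii) By theorem \ref{AS} and lemma \ref{cyc}, applied to $v=K$, the $D^jK$ with $j\leq N$ span the bundle of holonomy algebras over $L$. So $\tr\Theta_N$ or $\tr\Theta_N^3$ is zero exactly when $\tr Y$, respectively $\tr Y^3$, vanishes for all $Y\in\h$. Both vanish on $\mathfrak{sp}(V)$, and $\tr Y^3$ does not vanish on $\mathfrak{sl}(V)$ for $c\geq3$. We conclude by theorem \ref{hol}.
\end{proof}

\subsection{The parameters cannot be removed}
We now consider germs of holomorphic webs with finite distinct slopes $p_i=-\dx u_i/\dy u_i$, at arbitrary points of $\C^2$.

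\begin{theo}\label{no}
Let $d\geq4$, and let $\Phi$ be a polynomial in $x$, $y$, the slopes $p_1,\dots,p_d$ and their partial derivatives. If $\Phi$ vanishes identically on every $d$-web of positive rank, then it vanishes identically on some $d$-web of rank zero.
\end{theo}

\begin{proof}
Webs of rank zero exist, so we may assume $\Phi\neq0$. Let $\nu$ be its order.

We first show that every $(d-1)$-jet of distinct slopes, at a point $z$, comes from a web of positive rank. Take any web with this jet. The projection $E\to R_1$ is onto, and $R_1$ has rank $d-2\geq2$. So some $f$ in the fibre at $z$ satisfies $k(f)=0$ and $w_{i,1}\neq0$ for some $i$. The forms of degree $d$ killed by $\Pi$ are the combinations of the $du_l^d$. By lemma \ref{curv}, $f$ therefore lifts to $R_d$. This gives functions $g_l$, with $g_i'\neq0$, such that $\sum_lg_l(u_l)$ has zero $d$-jet at $z$. Replace $u_i$ by $-\sum_{l\neq i}g_l(u_l)$. The $(d-1)$-jet of the slope $p_i$ is unchanged, and the new web has an abelian relation. It follows that $\nu\geq d$.

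Let $\Psi$ be an irreducible factor of $\Phi$ which contains a derivative $q$ of order $\nu$, say of $p_d$. It divides neither $\partial\Psi/\partial q$ nor any $p_i-p_j$. So it has a zero with distinct slopes at which $\partial\Psi/\partial q\neq0$. By the implicit function theorem, the $\nu$-jets of $(p_1,\dots,p_{d-1})$ over which there is such a zero form a non empty open set $O$.

Some $(d-1)$-web $\W'$ of rank zero has a jet in $O$. To construct it, start from two foliations and add the others one at a time by lemma \ref{add} with no equation, keeping the jets in the successive projections of $O$, which are open.

Fix $\W'$ and put $p_d=-\dx u/\dy u$. Then $\Psi=0$ is an equation of order $\nu+1$ in $u$, and it has a zero where its symbol is non zero. This symbol has degree $\nu+1>d$, so it does not divide $\Pi$. Lemma \ref{add} gives a web of rank zero on which $\Psi$, hence $\Phi$, vanishes.
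\end{proof}

\begin{cor}\label{rip}
For every $d\geq4$ there is a $d$-web of rank zero with $\det(k_{m\ell})\equiv0$.
\end{cor}

\begin{proof}
The abelian relations lie in the kernel of $(k_{m\ell})$. Its determinant, multiplied by a power of the discriminant, is thus a polynomial $\Phi$ as in theorem \ref{no}.
\end{proof}

So Theorem 7.1 and Corollary 7.2 of \cite{R2} do not hold as stated. The proof given there needs all the derivatives of $k\cdot f$ to vanish at the origin, whereas the matrix controls only those of order at most $d-3$. By remark \ref{symp}, the formula of \cite{R2} is correct whenever $G$ is symplectic.

\section{Example}

We check corollary \ref{rip} directly for $d=4$, with the formulas of \cite{R2}. Let $\W$ be the linear $4$-web whose slopes are four of the five roots of
$$p^5+xp-y=0$$
near $(0,1)$. We keep the letter $p$ for the fifth root, and put $\kappa=p_{yy}\not\equiv0$.

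This web has rank zero. Indeed, by the theorem of Lie--Darboux--Griffiths \cite{G}, the foliations taking part in a non zero relation would be dual to branches of a curve of degree at most $4$. But these branches lie on an irreducible quintic.

The four slopes have sum $-p$. The connection matrix of \cite[\S4.1]{R2} is then
$$\gamma=-p_y\,dx\cdot\mathrm{Id}+\begin{pmatrix}0&\kappa\,dy&-\kappa\,dx\\-dx&0&0\\-dy&0&0\end{pmatrix}.$$
After subtracting a multiple of the first row from the second, Ripoll's matrix is
$$\begin{pmatrix}3\kappa&\kappa_x&\kappa_y\\4\kappa_x&\kappa_{xx}&\kappa_{xy}+3\kappa^2\\4\kappa_y&\kappa_{xy}-3\kappa^2&\kappa_{yy}\end{pmatrix}.$$
Let $X=\dx+p\,\dy$. Differentiating $Xp=0$ gives
$$X\kappa=-3p_y\kappa,\qquad X\kappa_x=3p\kappa^2-4p_y\kappa_x,\qquad X\kappa_y=-3\kappa^2-4p_y\kappa_y .$$
So the second row plus $p$ times the third is $-4p_y$ times the first, and the determinant is identically zero.

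On the other hand $\tr K=3\kappa\not\equiv0$. The holonomy group is therefore $GL_3(\C)$, the transport around a general loop has no non zero fixed vector, and $\det\Theta_2\neq0$.

\end{document}
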